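\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{setup}[thm]{Set Up}
\newtheorem{notation}[thm]{Notation}
\newtheorem{revision}[thm]{Revision}
\newtheorem{rmkdef}[thm]{Remark/Definition}
\theoremstyle{remark}
\newtheorem{scholion}[thm]{Scholion}
\numberwithin{equation}{section}

\newcommand{\db}{\overline\partial}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ram}{\mathrm{Ram}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\bE}{\mathbf E}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Thurston Vanishing without the Dualising Sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

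\begin{abstract}
We give a short proof of McQuillan's vanishing theorem for rational maps, for differentials of every order and for all the invariant sets and divisors that it allows. The original proof passes through the dualising sheaf of a real blow up and an asymptotic study of Epstein's dynamical residue. Here both are replaced by an application of Stokes' theorem which kills the Fourier coefficients of a periodic function on a repelling petal. The argument applies to any forward invariant compact subset of the Fatou set whose complementary components all meet the Julia set.
\end{abstract}

\maketitle

\section{Introduction}

Thurston's rigidity theorem, \cite{DH}, rests on the fact that a rational map $f$ of degree at least $2$, other than a Latt\`es example, has no non-zero integrable meromorphic quadratic differential with $f_*q=q$. Epstein, \cite{Eps}, admitted multiple poles along non-repelling cycles. He did so by comparing the mass lost through cancellation with the mass that leaves a small neighbourhood of the poles. For fixed points of $f_*$ which are Cauchy transforms of measures on the Julia set, see Levin, \cite{Lev}, and the references there. McQuillan, \cite{McQ}, allows arbitrary singularities along invariant subsets of the Fatou set and along the attracting directions of parabolic points. His theorem is phrased in terms of the invariant sheaves studied by Garofali, \cite{Gar}. Our purpose is to give it an elementary proof, in the following setting.

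\begin{setup}\label{setup}
Let $f$ be a rational map of $X=\mathbb P^1_{\mathbb C}$ of degree $D\geq2$, with Julia set $J$ and ramification divisor $\Ram_f$, and let $m\geq1$. Choose
\begin{enumerate}
\item[(I)] a compact subset $K$ of the Fatou set, with $f(K)\subseteq K$, such that every component of $X\setminus K$ meets $J$;
\item[(II)] a finite union $P$ of parabolic cycles;
\item[(III)] a finite union $C$ of Cremer cycles.
\end{enumerate}
Any of these may be empty. Let $\rho:\wt X\to X$ be the real blow up in $P$, with boundary $E=\rho^{-1}(P)$, and consider the open sets
\[
j:U=X\setminus(K\cup P)\hookrightarrow X,\qquad
\wt j:\wt U=\wt X\setminus(K\cup\{\text{attracting directions}\})\hookrightarrow\wt X .
\]
Let $R=(R_0,R_1)$ be an almost $f$-divisor on $\wt U$, that is, a pair of effective divisors with $R_1\leq R_0$ and $R_1\leq f^*R_0$. Here a divisor is a sum, locally finite on $\wt U$, of points of $U$ and of circles of $E$. In forming $f^*R_0$, the circle over $p$ counts as $p$. We suppose that the circles have multiplicity at most $m$, and that
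\begin{equation}\label{bound}
\ord_xR_1\leq m\deg_xf\qquad(x\in U\setminus C).
\end{equation}
\end{setup}

By a \emph{Latt\`es example} we mean a map induced on $(\mathbb C/\Gamma)/\pm1$ by $u\mapsto au+b$, where $\Gamma$ is a lattice, $a\in\mathbb Z$ and $2b\in\Gamma$. We then write $B$ for the sum of the four branch values of $\mathbb C/\Gamma\to X$, and $q_f$ for the quadratic differential to which $du^2$ descends. Its divisor is $-B$.

\begin{thm}\label{main}
In Set Up \ref{setup}, the natural map
\begin{equation}\label{map}
\Ext^2_{X/f}\bigl(\Omega_X^{\otimes m},j_!\mathcal O_U(-R)\bigr)\longrightarrow
\Ext^2_{\wt X/f}\bigl(\rho^*\Omega_X^{\otimes m},\wt j_!\mathcal O_{\wt U}(-R)\bigr)
\end{equation}
has dense kernel, and so induces zero on maximal separated quotients. The only exception is when $m=1$, $f$ is a Latt\`es example and $R_1\geq\Ram_f+B$. In that case \eqref{map} is an isomorphism of separated spaces of dimension $1$.
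\end{thm}

This contains \cite[Theorem 1.3]{McQ}, that is, Theorem 6.2 and Variants 6.7 and 6.8 there. Indeed the hypothesis \cite[(1.14)]{McQ} implies our bounds on $R$. The set $K$ used there consists of attracting and superattracting cycles, closed invariant discs in Siegel discs, and at most one closed invariant annulus in each Herman ring. A disc may be reduced to a point, and an annulus to a circle. Removing such a set from a Fatou component leaves no relatively compact piece, so (I) holds.

Two points in the statement need comment.
\begin{enumerate}
\item[(A)] The inequality $R_1\geq\Ram_f+B$ holds for the divisors built from the critical orbits in \cite[Set Up 5.3]{McQ}. It has to be said only because we allow smaller ones too.
\item[(B)] In \cite{McQ}, $f$ is treated as a self map of $\wt X$, although the lift is undefined at the non-periodic preimages of $P$. Pull back of forms still makes sense there, as the transpose of the trace, and this is how the groups are computed in that paper. We make it explicit in \ref{pull}.
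\end{enumerate}

The proof has three steps. In \S\ref{S2}, a continuous linear form which kills the kernel of \eqref{map} gives a meromorphic $(m+1)$-differential $q$ on $U$ with $f_*q=q$. In \S\ref{S3} we write $q$, on a repelling petal, as a convergent series plus a periodic function of the Fatou coordinate. One explicit test form for each Fourier mode shows that the periodic function is zero. It follows that the mass which escapes from a round disc of radius $\varepsilon$ about a point of $P\cup C$ is $O(\varepsilon)$. In \S\ref{S4}, conservation of mass and Montel's theorem finish the proof.

The proof in \cite{McQ} computes the dualising sheaf of $\wt X$ (Appendix A) and develops a topological duality (\S3). It then solves $\db$-problems on strips and invokes Camacho's topological classification in order to estimate the dynamical residue (\S4). It needs separate arguments for disconnected $U$ (Claim 6.6) and for $m\geq2$ (Variant 6.7). We use none of this. Beyond elementary Fatou--Julia theory, \cite{Mil}, our only dynamical input is the classical Fatou coordinate, Revision \ref{fatou}. The description of the dualising sheaf has its own interest, and we do not reprove it.

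The ideas taken from elsewhere are these. The contraction of mass is Thurston's. The balance of mass, the bound at Cremer points and the recognition of Latt\`es examples follow \cite[Lemmas 4, 1 and 3]{Eps} respectively. That the real blow up forces the constant Fourier mode to vanish is McQuillan's discovery, \cite[Lemma 6.5]{McQ}, and our test form for that mode is a variant of the class he uses. What we add is that a single computation kills every mode, so that nothing need be known in advance about the growth of $q$. After that no residue has to be evaluated.

\tableofcontents

\section{Cohomology and Duality}\label{S2}

The groups in \eqref{map} get their topology from Dolbeault resolutions, so we work with that description throughout. Appendix \ref{app} recalls how it arises from derived functors.

\begin{notation}\label{dolb}
Near a circle of $E$ write $z=re^{i\theta}$, for a coordinate $z$ centred at the point below it. A function is \emph{smooth} if it is $C^\infty$ in $(r,\theta)$ up to $r=0$. A smooth $(0,1)$-form is a smooth multiple of $d\bar z/\bar z$. The ideal of the circle is generated by $z$. A \emph{test} section or form is a smooth one with compact support.

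Let $T$ be the tangent bundle of $X$. We use $df$ to identify $f^*T^{\otimes m}(-R_1)$ with the second of the line bundles
\[
L_0=T^{\otimes m}(-R_0)\ \subseteq\ L_1=T^{\otimes m}(m\Ram_f-R_1).
\]
Pull back of tensors, $f^*$, also maps $L_0$ to $L_1$. For $V=U$ or $\wt U$, let $H^1_c(V,L_i)$ be the space of $L_i$-valued test $(0,1)$-forms on $V$, modulo $\db$ of test sections. The two sides of \eqref{map} are $\bE(U)$ and $\bE(\wt U)$, where
\begin{equation}\label{coker}
\bE(V)=\operatorname{coker}\bigl(1-f^*:H^1_c(V,L_0)\to H^1_c(V,L_1)\bigr).
\end{equation}
This carries the quotient of the usual topology on test forms. The map \eqref{map} is the continuous map $\iota:\bE(U)\to\bE(\wt U)$ given by extension by zero.
\end{notation}

\begin{rmkdef}\label{pull}
Let $y$ be a non-periodic preimage of a point of $P$, so that $y\in U$, and let $w$ be a coordinate centred at $y$. If $\mu$ is an $L_0$-valued test form on $\wt U$, then $f^*\mu$ need not be smooth at $y$. Its coefficient in a frame of $L_1$ is, however, $O(1/|w|)$. So $f^*\mu$ is the sum of a test form and an integrable form with compact support in $U$.

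An integrable form $\nu$ with compact support in $U$ has a class in $H^1_c$, in the usual way. By a partition of unity, suppose that it is supported in a coordinate disc. Solve $\db u=\nu$ there by the Cauchy transform, and take a cut off function $\beta$ equal to $1$ near the support of $\nu$. Then $\nu-\db(\beta u)$ is a test form. Its class is independent of the choices, because a distribution whose $\db$ is smooth is smooth.

This defines the class of $f^*\mu$. If $\mu=\db\psi$ for a test section $\psi$, then $f^*\psi$ is bounded at $y$. Hence $f^*\mu=\db f^*\psi$ as currents, and the class is zero. This is the meaning of $f^*$ in \eqref{coker} when $V=\wt U$. Its transpose is the trace of \cite[3.15]{McQ}.
\end{rmkdef}

For an $(m+1)$-differential $q$ on $U$ put $f_*q=\sum_ig_i^*q$, the sum being over the local inverses $g_i$ of $f$. This is again defined on $U$, since $f^{-1}U\subseteq U$. If $q=Q\,dz^{m+1}$ and $\mu=\eta\otimes(\partial/\partial z)^m$, we write $q\cdot\mu$ for the $2$-form $Q\,dz\wedge\eta$. The only duality we need takes place away from $E$.

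\begin{fact}\label{dual}
Let $\Lambda$ be a linear form on $\bE(\wt U)$ such that $\Lambda\circ\iota$ is continuous. Then there is a meromorphic $(m+1)$-differential $q$ on $U$ such that
\begin{equation}\label{rep}
\Lambda(\nu)=\int q\cdot\nu
\end{equation}
for every integrable $L_1$-valued $(0,1)$-form $\nu$ with compact support in $U$. The poles of $q$ lie in the support of $R_1$, and those outside $C$ have order at most $m$. Moreover $f_*q=q$.
\end{fact}

\begin{proof}
On $U$, $\Lambda$ is a $\db$-closed current. By Weyl's lemma it is given by a holomorphic section $q$ of $L_1^\vee\otimes\Omega=\Omega^{\otimes(m+1)}(R_1-m\Ram_f)$, and \eqref{bound} gives the orders of the poles. The formula \eqref{rep} extends from test forms to integrable ones because $q$ kills the terms $\db(\beta u)$ of \ref{pull}. Finally, let $\mu$ be a test form on a disc in $U$ which avoids $R_0$ and the critical values. Then
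\[
0=\Lambda(\mu-f^*\mu)=\int(q-f_*q)\cdot\mu .\qedhere
\]
\end{proof}

\section{Escape of Mass}\label{S3}

Fix $\Lambda$ and $q$ as in Fact \ref{dual}.

\begin{notation}\label{local}
Let $\sigma$ be the measure on $U$ which is $|Q|^{2/(m+1)}$ times Lebesgue measure in any coordinate in which $q=Q\,dz^{m+1}$. It is locally finite on $U\setminus C$.

Let $g$ be the branch of $f^{-1}$, defined near $P\cup C$, which preserves $P\cup C$. Choose $n\geq1$ such that $F=f^n$ fixes every point of $P\cup C$ and has multiplier $1$ on $P$. Put $G=g^n$, the local inverse of $F$. At a point of $P$ we use a coordinate in which
\[
F(z)=z+z^{e+1}+O(z^{e+2}),\qquad e\geq1 .
\]
At a point of $C$ we use any centred coordinate $z$, and put $e=1$. The union of the discs $|z|<\varepsilon$ about the points of $P\cup C$ is denoted $\Delta_\varepsilon$.
\end{notation}

\begin{lem}\label{small}
At every point of $P\cup C$, the differential $h=q-G^*q$ is meromorphic, and $h=O(z)(dz/z)^{m+1}$.
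\end{lem}

\begin{proof}
Since $f_*q=q$, the differential $h_1=q-g^*q$ is the sum of the $g_i^*q$ over the branches $g_i\neq g$. These land near non-periodic points of $J$, which belong to $U\setminus C$. At such a point choose a coordinate $w$ in which $f$ is $z=w^a$. There $q=O(w)(dw/w)^{m+1}$. So $h_1$ is holomorphic on a punctured disc, and is $o(1)(dz/z)^{m+1}$. By Riemann's extension theorem it is $O(z)(dz/z)^{m+1}$. The same then holds for $h=\sum_{k=0}^{n-1}(g^k)^*h_1$.
\end{proof}

Now fix a point of $P$, and one of its $e$ repelling directions $z^e>0$. After multiplying $z$ by an $e$th root of unity, this direction is $\theta=0$.

\begin{revision}\label{fatou}
(\cite{Eca}, \cite[\S21]{IY}; see also \cite[\S3]{KMRR}.) For any $\gamma<\pi$, on a sector $|\theta|<\gamma/e$ of small enough radius, there is a univalent function $s$, the \emph{Fatou coordinate}, with
\[
s\circ G=s-1,\qquad s\sim-1/(ez^e),
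\]
and such that $z^{e+1}\,ds/dz$ has an asymptotic power series $1+a_1z+\cdots$ at $0$.
\end{revision}

By Cauchy's estimates, a holomorphic function with an asymptotic power series on an open sector is smooth up to $E$. Take $\gamma>3\pi/4$ and $t$ large. Let $\Pi$ be the petal which $s$ maps onto the sector $|\arg(-s-t)|<3\pi/4$. It is simply connected, $G(\Pi)\subseteq\Pi$, and it contains all small $z\neq0$ with $|\theta|\leq2\pi/3e$. Let $\wt\Pi$ be its union with the arc $|\theta|<2\pi/3e$ of $E$, an open subset of $\wt U$.

The points of $R_0$ can accumulate on $E$ only at attracting directions. So, for $t$ large, none of them lies in any $g^k\Pi$. In particular $q$ is holomorphic on $\Pi$. The next lemma is the only place where the blow up is used.

\begin{lem}\label{key}
On $\Pi$ we have $q=O(|z|^{-e-m})\,dz^{m+1}$.
\end{lem}

\begin{proof}
Write $q=Q(s)\,ds^{m+1}$ and $h=H(s)\,ds^{m+1}$, so that $Q(s)-Q(s-1)=H(s)$. Lemma \ref{small} gives $H=O(|s|^{-m-1-1/e})$. On $\Pi$, for $k\geq0$, $|s-k|$ is at least a fixed multiple of $|s|+k$. Therefore
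\begin{equation}\label{series}
Q_0(s):=\sum_{k\geq0}H(s-k)=O(|s|^{-m-1/e})=O(|z|^{em+1}),
\end{equation}
and $\phi=Q-Q_0$ is holomorphic with period $1$. As $ds=O(|z|^{-e-1})\,dz$, the differential $Q_0\,ds^{m+1}$ satisfies the asserted bound. It remains to show that $\phi=0$.

\smallskip
\emph{Step 1: an invariant functional which extends $\phi$.} The tensor $v=(\partial/\partial s)^m$ is holomorphic and $G$-invariant. It is a smooth multiple of $z^{(e+1)m}(\partial/\partial z)^m$, and hence a section of $L_0$ over $\wt\Pi$. For a scalar test $(0,1)$-form $\eta$ on $\wt\Pi$ put
\[
\Lambda_0(\eta)=\Lambda(\eta\otimes v)-\int Q_0\,ds\wedge\eta .
\]
The integral converges absolutely, since by \eqref{series} $Q_0\,ds$ is a bounded multiple of $dz$. Write $G_*$ for transport by the local diffeomorphism $G$, so that $G_*\psi=\psi\circ F$ for a function $\psi$. We claim that
\begin{enumerate}
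\item[(a)] $\Lambda_0(\eta)=\int\phi\,ds\wedge\eta$ if $\eta$ vanishes near $E$;
\item[(b)] $\Lambda_0(\db\psi)=0$ for every test function $\psi$ on $\wt\Pi$;
\item[(c)] $\Lambda_0(\eta-G_*\eta)=0$ for every $\eta$.
\end{enumerate}
Item (a) is \eqref{rep}. In (b), the first term of $\Lambda_0$ vanishes by the definition of $H^1_c$. The second vanishes by Stokes' theorem, the boundary term on $r=\varepsilon$ being $O(\varepsilon)$.

For (c), put $\mu=\eta\otimes v$. Then $f^*\mu=g_*\mu+\nu$, where $\nu$, the contribution of the other branches, is integrable with compact support in $U$. Since $\Lambda(\mu)=\Lambda(f^*\mu)$, we get from \eqref{rep}
\[
\Lambda(\mu-g_*\mu)=\int q\cdot\nu=\int(q-g^*q)\cdot\mu .
\]
The same holds with $g^k_*\mu$ in place of $\mu$. Adding over $0\leq k<n$ gives
\[
\Lambda(\mu-G_*\mu)=\int H\,ds\wedge\eta=\int Q_0\,ds\wedge(\eta-G_*\eta),
\]
where the last equality holds because $Q_0-Q_0\circ G=H$. This is (c).

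\smallskip
\emph{Step 2: the Fourier coefficients.} Fix $\ell\in\mathbb Z$ and put $u=\exp(2\pi i\ell s)$. Let $I$ be the arc $0<\theta<\pi/2e$ if $\ell\geq0$, and the arc $-\pi/2e<\theta<0$ if $\ell<0$. We have
\[
\operatorname{Im}s=\frac{\sin e\theta+o(1)}{e\,r^{e}} .
\]
So along $I$ the function $u$ is either constant or decays faster than every power of $r$. In both cases it is smooth up to $I$.

Let $\chi(\theta)$ be a smooth function rising from $0$ to $1$, with $d\chi$ compactly supported in $I$. Let $b(r)$ be a cut off function equal to $1$ near $r=0$. Put
\[
\alpha=b\,d\chi,\qquad\psi=b\,(\chi-G_*\chi),\qquad\tau=\alpha-G_*\alpha-d\psi .
\]
The map $G$ fixes the boundary circle pointwise. So if $b$ has small enough support, then $\alpha$, $G_*\alpha$ and $\psi$ have compact support in the part of $\wt\Pi$ where $\theta\in I$. Thus $\eta=u\,\alpha^{0,1}$ is a test form, $u\psi$ is a test function, and
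\[
u\,\tau^{0,1}=\eta-G_*\eta-\db(u\psi).
\]
By (b) and (c), $\Lambda_0$ kills this form. On the other hand $\tau$ vanishes near $E$, where $b=G_*b=1$, so (a) applies to it.

Let $\Phi$ be a primitive of $\phi u\,ds$ on $\Pi$. Then $\Phi-\Phi\circ G$ is the constant
\[
c_\ell=\int_{s-1}^s\phi(\zeta)\exp(2\pi i\ell\zeta)\,d\zeta .
\]
The form $d\alpha=db\wedge d\chi$ has compact support in $\Pi$ and integral $-1$. By Stokes' theorem,
\[
0=\int d\Phi\wedge\tau=-\int\Phi\,(d\alpha-G_*d\alpha)=-\int(\Phi-\Phi\circ G)\,d\alpha=c_\ell .
\]
So every Fourier coefficient of $\phi$ is zero, and $\phi=0$.
\end{proof}

\begin{cor}\label{escape}
$\sigma(\Delta_\varepsilon\setminus F^{-1}\Delta_\varepsilon)=O(\varepsilon)$ as $\varepsilon\to0$.
\end{cor}

\begin{proof}
Near a point of $P\cup C$ the set in question is $\{|z|<\varepsilon\leq|F(z)|\}$. Since $|F(z)|=|z|+O(|z|^{e+1})$, it has area $O(\varepsilon^{e+2})$. We check that on this set
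\begin{equation}\label{growth}
q=O(|z|^{-e-m})\,dz^{m+1}.
\end{equation}
At a parabolic point, $|F(z)|>|z|$ implies $\cos e\theta\geq-O(|z|)$. So for small $\varepsilon$ the set lies within an angle $2\pi/3e$ of the repelling directions, and Lemma \ref{key} applies.

At a Cremer point $q$ is meromorphic, with leading term $c\,z^{-k}(dz/z)^{m+1}$, say. If $k>0$, then $h$ has leading term $c(1-\lambda^k)z^{-k}(dz/z)^{m+1}$, since the multiplier $\lambda$ of $F$ is not a root of unity. This contradicts Lemma \ref{small}. So $k\leq0$, which is \eqref{growth} with $e=1$.

Finally $2(e+m)/(m+1)\leq e+1$, because $(e-1)(m-1)\geq0$. So the density of $\sigma$ on our set is $O(\varepsilon^{-e-1})$.
\end{proof}

\section{The Vanishing Theorem}\label{S4}

We keep the notation of \S\ref{S3}. Let $q_i=g_i^*q$, $1\leq i\leq D$, be the terms of $f_*q=q$ over a small disc. In a coordinate,
\begin{equation}\label{triangle}
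|q|^{2/(m+1)}\leq\Bigl(\sum_i|q_i|\Bigr)^{2/(m+1)}\leq\sum_i|q_i|^{2/(m+1)} .
\end{equation}
Thus $\sigma\leq f_*\sigma$ on $U$, and by iteration $\sigma\leq f_*\sigma\leq F_*\sigma$.

\begin{lem}\label{balance}
We have $f_*\sigma=\sigma$ on $U$. If $K\neq\emptyset$, then $q=0$.
\end{lem}

\begin{proof}
For small $\delta>0$, let $N$ be the set of points whose whole forward orbit stays at spherical distance at most $\delta$ from $K$. (It is empty if $K$ is.) It is a compact, forward invariant subset of the Fatou set. By equicontinuity it is a neighbourhood of $K$.

Take $\varepsilon$ so small that $\Delta_\varepsilon$ misses the compact subset $F^{-1}N$ of the Fatou set, and put $W=X\setminus(N\cup\Delta_\varepsilon)$. This is relatively compact in $U\setminus C$, so $\sigma(W)<\infty$. Moreover
\[
F^{-1}W\setminus W\subseteq\Delta_\varepsilon\setminus F^{-1}\Delta_\varepsilon,\qquad
W\setminus F^{-1}W\supseteq F^{-1}N\setminus N .
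\]
Since $(F_*\sigma-\sigma)(W)=\sigma(F^{-1}W\setminus W)-\sigma(W\setminus F^{-1}W)$, we obtain
\begin{equation}\label{mass}
(F_*\sigma-\sigma)(W)+\sigma(F^{-1}N\setminus N)\leq\sigma(\Delta_\varepsilon\setminus F^{-1}\Delta_\varepsilon).
\end{equation}
Both terms on the left are non-negative, and the right hand side tends to $0$ with $\varepsilon$ by Corollary \ref{escape}. Hence $\sigma(F^{-1}N\setminus N)=0$, and $F_*\sigma=\sigma$ on $U\setminus N$. Letting $\delta\to0$ gives $\sigma=f_*\sigma=F_*\sigma$ on $U$.

Now suppose $K\neq\emptyset$, and fix one such $N$. By invariance, all the preimages of $F^{-1}N\setminus N$ are $\sigma$-null, and so is $F^{-k}N\setminus N$ for every $k$. Let $V$ be a component of $X\setminus K$. By (I) the open set $V\setminus N$ meets $J$. By Montel's theorem it therefore meets $F^{-k}(\operatorname{int}N)$ for some $k$. So $q$ vanishes on a non-empty open subset of the connected set $V\setminus P$, and hence on all of it.
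\end{proof}

What remains is the classical case of equality.

\begin{lem}\label{lattes}
If $q\neq0$, then $m=1$, $f$ is a Latt\`es example, and $q\in\mathbb Cq_f$.
\end{lem}

\begin{proof}
By Lemma \ref{balance}, $U=X\setminus P$ and equality holds in \eqref{triangle}. Since $U$ is connected, no $q_i$ vanishes identically. As $D\geq2$, the second equality forces $m=1$. The first makes the meromorphic function $q_1/q$ real and positive wherever it is finite and non-zero, so it is a constant $c$. Thus $q=c\,f^*q$ on an open set, and hence on the connected set $f^{-1}U$. Applying $f_*$ gives $cD=1$, that is,
\begin{equation}\label{eigen}
f^*q=Dq .
\end{equation}
Every point of $P$ has a preimage in $U$, so \eqref{eigen} shows that $q$ is meromorphic on all of $X$.

The integer $\kappa(x)=\ord_xq+2$ satisfies $\kappa(x)=\deg_xf\cdot\kappa(f(x))$, and it equals $2$ off a finite set. So $\kappa(x)\in\{1,2\}$ whenever $x$ has an infinite backward orbit. Any other point $x$ is fixed by $f^2$ with local degree $D^2$, which gives $\kappa(x)=0$. But then $(f^2)^*$ would multiply the coefficient of $(dz/z)^2$ at $x$ by $D^4$, whereas \eqref{eigen} requires $D^2$. So there is no such point. Hence $q$ has no zeros and only simple poles, which are four in number.

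The double cover defined by $\sqrt q$ is therefore an elliptic curve $\mathbb C/\Gamma$, on which $q$ becomes $du^2$, and we may take the involution to be $u\mapsto-u$. By \eqref{eigen}, $f$ lifts to a map which multiplies $du$ by $a=\pm\sqrt D$. This map is $u\mapsto au+b$, and $2b\in\Gamma$ since it descends to $X$. As $a$ is real and $a\Gamma\subseteq\Gamma$, it is an integer. So $f$ is a Latt\`es example. Finally, however $f$ is presented as one, $q/q_f$ is an $f$-invariant rational function by \eqref{eigen}, and so is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A continuous linear form on $\bE(U)$ which kills $\ker\iota$ can be written $\Lambda\circ\iota$, for some linear form $\Lambda$ on $\bE(\wt U)$. We do not need $\Lambda$ to be continuous. By Fact \ref{dual} and Lemma \ref{lattes}, $\Lambda\circ\iota=0$ unless $m=1$ and $f$ is a Latt\`es example. Outside that case, $\ker\iota$ is dense by the Hahn--Banach theorem. Since $\iota$ is continuous, its image then lies in the closure of $0$.

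Now let $m=1$ and let $f$ be a Latt\`es example. Its Fatou set is empty and all its cycles repel. So $U=\wt U=X$ and $\iota$ is the identity. By Serre duality $\bE(X)$ is finite dimensional and separated, with dual
\[
\{q\in H^0(X,\Omega^{\otimes2}(R_1-\Ram_f)):f_*q=q\}.
\]
By Lemma \ref{lattes} this space is contained in $\mathbb Cq_f$. Conversely $f^*q_f=Dq_f$, so $f_*q_f=q_f$. As $q_f$ has divisor $-B$, it belongs to the space exactly when $R_1\geq\Ram_f+B$.
\end{proof}

\begin{scholion}
The condition on the components of $X\setminus K$ in (I) cannot be dropped. Let $K$ consist of two invariant circles in a fixed Herman ring, with linearising coordinate $z$. Take $q=(dz/z)^{m+1}$ between the circles and $q=0$ elsewhere. Integration against $q$ is a continuous linear form on $\bE(\wt U)$ which does not vanish on the image of $\iota$.
\end{scholion}

\appendix

\section{The Dolbeault description}\label{app}

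For completeness we verify the description \eqref{coker}. The statements are those of \cite[Facts A.2 and 3.5]{McQ}. For the first compare also \cite[Chapter II]{Sab}, and for the second \cite{Gar}.

\begin{fact}\label{A1}
We have $H^1(\wt X,\wt j_!L_i)=H^1_c(\wt U,L_i)$ and $H^2(\wt X,\wt j_!L_i)=0$, and likewise on $X$.
\end{fact}

\begin{proof}
The sheaves of smooth sections and of smooth $(0,1)$-forms on $\wt U$, extended by zero, are fine. Their global sections are the test sections and test forms. So it suffices to solve $\bar z\,\partial u/\partial\bar z=\psi$ near a point of $E$, for smooth $\psi$.

Write the Taylor series of $\psi$ along $E$ as $\sum z^k\psi_k(\theta)$. The operator sends $z^ku_k(\theta)$ to $\frac i2z^ku_k'(\theta)$, so integration in $\theta$ gives a formal solution. By Borel's lemma we may therefore suppose that $\psi$ is flat along $E$. After a cut off, $\psi/\bar z$ is then a smooth function on the $z$-plane, and the ordinary Dolbeault lemma applies.
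\end{proof}

Let $f$ be an endomorphism of a ringed space $Y$, and $\mathcal F$ a line bundle with a map $f^*\mathcal F\to\mathcal F$. An almost $f$-sheaf $\mathcal G$ is a diagram of modules $\mathcal G_1\leftarrow\mathcal G_0\to f_*\mathcal G_1$. Its two arrows give two maps $\Hom(\mathcal F,\mathcal G_0)\to\Hom(f^*\mathcal F,\mathcal G_1)$. Let $d_1$ be their difference. The $\Ext^k_{Y/f}(\mathcal F,\mathcal G)$ are the derived functors of $\ker d_1$.

\begin{fact}\label{A2}
There is an exact sequence
\[
H^1(\mathcal F^\vee\otimes\mathcal G_0)\xrightarrow{\,d_1\,}H^1(f^*\mathcal F^\vee\otimes\mathcal G_1)\to\Ext^2_{Y/f}(\mathcal F,\mathcal G)\to H^2(\mathcal F^\vee\otimes\mathcal G_0).
\]
\end{fact}

\begin{proof}
Let $\mathcal I_0,\mathcal I_1$ be injective modules. A map from $\mathcal G$ to the diagram of projections $\mathcal I_1\leftarrow\mathcal I_0\times\mathcal I_1\times f_*\mathcal I_1\to f_*\mathcal I_1$ is the same as a pair of maps $\mathcal G_i\to\mathcal I_i$. So such diagrams are injective, and $\mathcal G$ has a resolution by them. Their terms are flabby, and for them $d_1$ is onto, because of the factor $f_*\mathcal I_1$. Applying $d_1$ to the resolution thus gives a short exact sequence of complexes, and we take its cohomology.
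\end{proof}

Take $\mathcal F=\Omega^{\otimes m}$ and $\mathcal G_i=j_!\mathcal O(-R_i)$. By Fact \ref{A1} the last term of the sequence vanishes. The Dolbeault resolution is a resolution by almost $f$-sheaves with acyclic terms, so it computes the first arrow, which is $1-f^*$. This gives \eqref{coker} on $X$. On $\wt X$ the group is the cokernel of the same arrow, with $f^*$ read as in \ref{pull} at the points where $f$ does not lift.

\end{document}
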